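\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defin}[equation]{Definition}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\zcl}{zcl}
\DeclareMathOperator{\sq}{Sq}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\bS{\mathbb S}
\def\bF{\mathbb F}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\ot{\otimes}

\begin{document}
\title[Higher topological complexity and the Kervaire invariant]
{Higher topological complexity of real projective space and the Kervaire invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $k\ge e+2$, we express the higher topological complexity $\TC_k(RP^{2^e-1})$ in terms of the stable homotopy of one stunted projective space. The formula is exact outside one residue class of $k$, where it is correct to within 1. For suitable $k$, the value is $(k-1)(2^e-1)+1$ if and only if there is an element of order 2 and Kervaire invariant one in dimension $2^e-2$. We also give upper bounds for other projective spaces, which can improve on the dimension bound by an amount exponential in $k$.
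\end{abstract}

\section{Introduction and main results}

Farber's topological complexity \cite{F}, and its higher version $\TC_k(X)$ due to Rudyak \cite{R}, count the continuous rules needed to choose a path in $X$ through any $k$ given points. We use the reduced convention, so $\TC_k(X)$ is the sectional category of the map $X^{[0,1]}\to X^k$ which evaluates a path at $k$ equally spaced times. For the real projective space $P^n$, it lies between $(k-1)n$ and $kn$. If $n\ne1,3,7$, then $\TC_2(P^n)$ is the immersion dimension of $P^n$ (\cite{FTY}). The problem for $k\ge3$ was taken up in \cite{5}. Davis computed the best lower bound given by mod-2 cohomology, denoted $\zcl_k(P^n)$, in \cite{Dz}, and used $BP$ in \cite{DBP} to obtain far stronger ones when $k$ is small compared with $n$. Upper bounds have lagged behind. Free actions of $S^1$ and $S^3$ save 1 or 3 from $kn$ (see \cite{Dau}), and \cite{CCGHV} saves 1 in further cases, but for $k\ge3$ and $n>7$ we know of no earlier bound below $kn-3$.

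The gap is widest when $n=2^e-1$, for then $\zcl_k(P^n)=(k-1)n$. James \cite{Ja} showed that the immersion dimension is at least $2n-2e-1$ when $e\ge4$, and the $BP$-bounds likewise place $\TC_k(P^n)$ near $kn$ when $k$ is fixed and $e$ is large. We show that the situation is reversed as soon as $k\ge e+2$. The value is then close to $(k-1)n$, and the excess is measured by a generalization of the Hopf and Kervaire invariant problems.

Homology has mod-2 coefficients, $\nu$ is the 2-adic valuation, $\lambda$ is the Hopf line bundle, and $P_m^b$ is the Thom spectrum of $m\lambda$ over $P^{b-m}$.

\begin{defin}
Let $e=\nu(n+1)$, $m=-k(n+1)$, and $b=m+2^e-1$. Then $w(k,n)$ is the least integer $w\ge0$ for which there is a finite spectrum $Z$, with all cells in dimensions from $b-w$ to $b$, and a map $Z\to P_m^b$ which is nonzero on $H_b$.
\end{defin}

For $e\ge3$, put $p_e=2^{2^{e-1}-e-1}$. The order of $\lambda-1$ in $KO(P^{2^e-1})$ is $2^ep_e$ (\cite{A2}), so $w(k,n)$ is periodic in $k$ with period $p_e$. Our general result is the following.

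\begin{thm}\label{genres} Let $2\le e\le k-2$.
\begin{itemize}
\item[a.] If $3\le n\le n'$ and $n'\equiv-1\ (2^e)$, then $\TC_k(P^n)\le kn'-3\cdot2^{e-2}$.
\item[b.] If $\nu(n+1)=e$ and $\zcl_k(P^n)=kn-2^e+1$, then
$$w(k,n)\le\TC_k(P^n)-\zcl_k(P^n)\le2^{e-2}-1.$$
\end{itemize}
\end{thm}

By \cite[Thm 1.2]{Dz}, the hypothesis on $\zcl_k$ holds whenever $k\ge(n+1)/2^{e-1}$. Our main theorem says that the lower bound is attained when $n+1$ is a power of 2.

\begin{thm}\label{exact} Let $n=2^e-1$ with $e\ge4$, and let $k\ge e+2$. If $k\not\equiv1\ (p_e)$, then
$$\TC_k(P^n)=(k-1)n+w(k,n).$$
If $k\equiv1\ (p_e)$, then $w(k,n)=0$, and $\TC_k(P^n)$ is $(k-1)n$ or $(k-1)n+1$.
\end{thm}

For example, $\TC_6(P^{15})=76$, where the previous bounds were 75 and 87. Next, let $h(e)$ be the least $w<2^e$ such that $\sq^{2^e}$ is nonzero on $H^0(C)$ for some finite spectrum $C$ which has one 0-cell and all its other cells in dimensions from $2^e-w$ to $2^e$.

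\begin{thm}\label{kerv} Let $n=2^e-1$ with $e\ge4$, and let $k$ be a positive multiple of $p_e$. Then $\TC_k(P^n)=(k-1)n+h(e)$. In particular, $\TC_k(P^n)=(k-1)n+1$ if and only if the stable $(2^e-2)$-stem contains an element of order $2$ and Kervaire invariant one.
\end{thm}

Thus the value of $\TC_k(P^{127})$ for $k=2^{56}$ would decide the last case of the strong Kervaire invariant problem, which is left open in \cite{LWX}. We do not have a closed formula for $w(k,n)$, and when $n+1$ is not a power of 2 we obtain only the bounds in Theorem \ref{genres}.

The upper bounds are proved by expressing the obstruction as a $2^e$th power in an iterated Tate construction, in which $2=0$ through a range. That range comes from the doubling argument of Jones \cite{Jo} for root invariants. The main new tool is Lemma \ref{double}, which controls squares in this setting. It is similar in spirit to the inductive approach to the Kervaire invariant in \cite{BJM1}.

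Section \ref{pfsec} contains the proofs. In Section \ref{numsec}, we list values and compare them with the bounds of \cite{Dz} and \cite{DBP}. Section \ref{sec4} relates $w(k,n)$ to vector fields and to the Kervaire invariant.

\section{Proofs of main theorems}\label{pfsec}

In this section $k\ge4$, $n\ge3$, $s=k-1$, and $N=n+1$. Let $G=G_1\times\cdots\times G_s$, with each $G_i$ of order 2. Let $L_i$ be the sign representation of $G_i$, and $L=\sum L_i$. An integer also stands for a trivial virtual representation. A \emph{$G$-spectrum} is a spectrum with an action of $G$, that is, a family of spectra over $BG$. We write $\tau_{\ge j}$ and $\tau_{<j}$ for connective covers and Postnikov sections, $S$ for the sphere spectrum, and $H$ for the mod-2 Eilenberg--MacLane spectrum.

As in \cite{5,DBP}, we begin by passing to a covering space. Let $P_{n,k}=(S^n)^k/\pm1$, with $G_i$ changing the sign of the $i$th coordinate. Let $g=g(k,n)$ be the sectional category of the $G$-cover $P_{n,k}\to X=(P^n)^k$. By \cite{Sw}, $g\le t$ if and only if there is a $G$-map from $P_{n,k}$ to the join $E_tG$ of $t+1$ copies of $G$. In particular, $g$ is nondecreasing in $n$. The relation between $g$ and $\TC_k$ was considered in \cite{GGL}, and we need only the following easy comparison.

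\begin{lem}\label{cover} $g\le\TC_k(P^n)\le\max(g,sn+1)$.\end{lem}

\begin{proof}
Lifting paths to $S^n$ defines a map $(P^n)^{[0,1]}\to P_{n,k}$ over $X$, which gives the first inequality. On fibers it is the $(n-1)$-connected map $(\Omega P^n)^s\to G$. Its $(t+1)$-fold join is $(t+n-1)$-connected, as one sees by changing one factor at a time. If $t\ge sn+1$, then $\dim X\le t+n-1$, so a section of the fiberwise join of the cover lifts to one of the fiberwise join of the path fibration.
\end{proof}

For a finite complex $K$ over $P^\infty$ and a virtual real representation $V$ of $G$, let $F(K;V)$ be the $G$-spectrum of sections over $K$ of the bundle of sphere spectra $S^{\lambda\ot V}$. There are cup products $F(K;V)\wedge F(K;V')\to F(K;V+V')$. The underlying spectrum of $F(P^m;V)$ has one cell in each dimension from $\dim V-m$ to $\dim V$. Put
$$W=\Sigma^sF(P^n;-NL).$$
By Atiyah duality, its underlying spectrum is $\Sigma^kP_{-kN}^{-kN+n}$, with cells from $-kn$ to $-sn$.

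Projection to the last coordinate presents $P_{n,k}$ as the fiber product over $P^n$ of the sphere bundles of the $N\lambda\ot L_i$. For a vector space $E$ with unit sphere $S(E)$, there is a cofiber sequence
\begin{equation}\label{cof}S^{-E}\to S\to D(S(E)_+)\to S^{1-E},\end{equation}
in which $D$ denotes the dual and the first map is the Euler class. Smashing the last maps for $E=N\lambda\ot L_i$ and taking sections, we obtain a $G$-map
$$\rho:\cD=D((P_{n,k})_+)\to W.$$
The fiber of $\rho$ has cells only in dimensions $\ge-sn$. Since $P_{n,k}$ is a finite free $G$-complex, the norm $\cD_{hG}\to\cD^{hG}$ is an equivalence. Let $\xi\in\pi_0W_{hG}$ be the image of $1\in\pi_0\cD^{hG}\cong\pi_0\cD_{hG}$.

\begin{prop}\label{crit} Let $t\ge sn$. Then $g\le t$ if and only if $\xi$ maps to $0$ in $\pi_0(\tau_{<-t}W)_{hG}$.\end{prop}

\begin{proof}
The space $E_tG$ is $(t-1)$-connected, and $\dim X\le2t-1$. By the Freudenthal theorem, the bundle over $X$ with fiber $E_tG$ has a section if and only if it has a stable section (compare \cite{KW}). This means that $1$ lifts to $\pi_0(\cD\wedge E_tG_+)^{hG}$, and the norm allows us to replace fixed points by orbits here.

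Take $E_tG$ as the $t$-skeleton of $EG$. For any $G$-spectrum $Y$, both
$$(\tau_{<-t}Y\wedge E_tG_+)_{hG}\quad\text{and}\quad(\tau_{\ge-t}Y\wedge EG/E_tG)_{hG}$$
have $\pi_0=0$. Hence the image of $\pi_0(Y\wedge E_tG_+)_{hG}$ in $\pi_0Y_{hG}$ equals the kernel of the map to $\pi_0(\tau_{<-t}Y)_{hG}$. Apply this to $Y=\cD$, and note that $\tau_{<-t}\rho$ is an equivalence.
\end{proof}

For a $G$-spectrum $Y$, define the iterated Tate construction
$$TY=(\cdots(Y^{tG_1})^{tG_2}\cdots)^{tG_s},\qquad T_*Y=\pi_*TY.$$
By \cite[Ch.~I]{NS}, $T$ is exact and lax symmetric monoidal, and there is a natural multiplicative map $Y^{hG}\to TY$. The boundary maps of the $s$ norm sequences compose to a natural map $\partial:TY\to\Sigma^sY_{hG}$. Also, $T$ annihilates spectra induced from the kernel of any $L_i$.

Let $a_i\in T_0F(P^m;L_i)$ be the Euler class of $\lambda\ot L_i$. The cofiber of multiplication by this Euler class is built from finitely many such induced spectra, so $a_i$ has an inverse in $T_0F(P^m;-L_i)$. Put $a=a_1\cdots a_s$. These classes are compatible as $m$ varies, and on $P^n$ we have
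\begin{equation}\label{res}\partial(a^{-N})=\pm\xi.\end{equation}
To see this for a single factor $G_i$, take sections of (\ref{cof}) to obtain a cofiber sequence $Y'\to Y\to Y''$ with $(Y'')^{tG_i}=0$. The cofiber of $Y'_{hG_i}\to Y^{hG_i}$ is then $(Y')^{tG_i}\vee Y''_{hG_i}$, and $1$ maps to $(a_i^{-N},1)$. So the boundaries of these two components in $\pi_0\Sigma Y'_{hG_i}$ add up to zero. In general, each side of (\ref{res}) is the product of the corresponding classes for the $s$ factors.

Let $\bS=\tau_{<2^{k-2}}S$, with trivial action, and let $R$ be the $E_\infty$-ring $T\bS$.

\begin{lem}\label{char} We have $2=0$ in $\pi_0R$, and there is a ring map $H\to R$.\end{lem}

\begin{proof}
Write $Y^t$ for the Tate construction of the trivial action of $\Z/2$. The Tate diagonal $Y\to(Y\wedge Y)^{t\Z/2}$ of \cite[\S III.1]{NS} is natural, and is the unit when $Y=S$. Apply it to $\tau_{\ge d}S\to S$. Since $\tau_{\ge d}S\wedge\tau_{\ge d}S$ is $2d$-connective, the unit $S\to(\tau_{<2d}S)^t$ is null on $\tau_{\ge d}S$, and so it factors through $\tau_{<d}S$. We obtain unit-preserving maps
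$$(\tau_{<1}S)^t\to(\tau_{<2}S)^{tt}\to(\tau_{<4}S)^{ttt}\to\cdots\to R.$$
The first spectrum has $\pi_0=\widehat H^0(\Z/2;\Z)=\Z/2$, so $2=0$ in $\pi_0R$. By the Hopkins--Mahowald theorem, any $E_2$-ring with $2=0$ receives an $E_2$-map from $H$ (see \cite[\S4]{MNN}).
\end{proof}

Thus $T_*Y$ is annihilated by 2 for every $\bS$-module $Y$ with $G$-action. Put $\bF(K;V)=\bS\wedge F(K;V)$. We say that $v\in T_*\bF(K;V)$ has \emph{weight $\le c$} if it lifts to $T_*\tau_{\ge\dim V-c}\bF(K;V)$. A product of classes of weights $\le c$ and $\le c'$ has weight $\le c+c'$. Automorphisms of $\lambda\ot V$ preserve weights, so the order of the factors is immaterial.

\begin{prop}\label{wt} Suppose that $c\ge0$, $n-c\le2^{k-2}$, and $a^{-N}\in T_0\bF(P^n;-NL)$ has weight $\le c$. Then $g\le sn+c$.\end{prop}

\begin{proof}
Since $W$ is $(-kn)$-connective and $n-c\le2^{k-2}$, the map $W\to\bS\wedge W$ is an equivalence on $\tau_{<-sn-c}$. So $a^{-N}$ maps to 0 in $T_0(\Sigma^{-s}\tau_{<-sn-c}W)$. Now use (\ref{res}) and Proposition \ref{crit}.
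\end{proof}

We also need a refinement of weight 0. Let $V=V^+-V^-$, where $V^+$ and $V^-$ are complex representations of the same dimension, and let $K$ be connected. A nonequivariant complex isomorphism $V^+\cong V^-$ identifies the underlying spectrum of $\bF(K;V)$ with $\bF(K;0)$. This gives a class $1\in\pi_0\bF(K;V)$, which is independent of the choice. Let $\bF^\sharp(K;V)$ be obtained from $\tau_{\ge0}\bF(K;V)$ by replacing $\pi_0$ with its subgroup $\Z\cdot1$. We call $v\in T_*\bF(K;V)$ \emph{flat} if it lifts to $T_*\bF^\sharp(K;V)$. Flat classes have weight $\le0$.

The following lemma is proved at the end of the section.

\begin{lem}\label{double} Let $v\in T_*\bF(P^{2m+1};V)$.
\begin{itemize}
\item[a.] If $v|P^m$ has weight $\le c$, then $v^2$ has weight $\le2c+1$.
\item[b.] If $V$ is complex of virtual dimension $0$ and $v|P^m$ is flat, then $v^2$ is flat.
\end{itemize}
\end{lem}

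\begin{proof}[Proof of Theorem \ref{genres}]
(a) Write $n'+1=2^eu$. Over $P^{4u-1}$, the bundle $4\lambda$ is the pullback of the tautological bundle $\gamma$ over the quaternionic projective space $HP^{u-1}$. The Euler classes of the $\gamma\ot L_i$ are invertible under $T$, for the same reason as before. Hence $a^{-4u}|P^{4u-1}$ is pulled back from a complex of dimension $4u-4$, and has weight $\le4u-4$.

Replacing $(m,c)$ by $(2m+1,2c+1)$ doubles $m-c$. After $e-2$ applications of Lemma \ref{double}(a), we find that $a^{-(n'+1)}|P^{n'}$ has weight $\le n'-3\cdot2^{e-2}$. Since $3\cdot2^{e-2}\le2^{k-2}$, Proposition \ref{wt} gives
\begin{equation}\label{upper}g(k,n)\le g(k,n')\le kn'-3\cdot2^{e-2}.\end{equation}
The right side exceeds $sn$ unless $n=n'=3$, so Lemma \ref{cover} applies. In the remaining case, $P^3$ is a Lie group and $\TC_k(P^3)=3s$.

(b) The upper bound follows from (a). Put $z=\zcl_k(P^n)=kn-2^e+1$. The ring $H^*X=\Z/2[x_1,\ldots,x_k]/(x_i^N)$ is generated by $x_k$ and the classes $y_i=x_i+x_k$, which come from $H^1BG$. Moreover, $z$ is the largest degree of a nonzero monomial in the $y_i$ (\cite{Dz}). Thus $c=g-z$ is nonnegative, and $c<2^{e-2}$ by (\ref{upper}). By Lemma \ref{cover}, it suffices to prove
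\begin{equation}\label{lower}w(k,n)\le g-\zcl_k(P^n).\end{equation}

By Atiyah duality, $\cD_{hG}$ is the Thom spectrum of the stable normal bundle of $X$, $W_{hG}$ is a Thom spectrum over $P^n\times BG$, and $\rho$ covers the evident map $X\to P^n\times BG$. This map is onto in cohomology, hence injective in homology. Under the Thom isomorphism, the Hurewicz image of $\xi$ is the image of $[X]$. Let $y$ be a monomial in the $y_i$ of degree $z$ which is nonzero in $H^*X$. Then $y\cap\xi$ is nonzero and is annihilated by every $y_i$, so it corresponds to $[P^{2^e-1}]\times[\mathrm{pt}]$. In other words, it is the image of the generator $\beta$ of $H_{-z}W$.

Let $W'=\tau_{\ge-g}W$. By Proposition \ref{crit}, $\xi$ lifts to $\pi_0W'_{hG}$, and so $y\cap\xi$ lifts to $H_{-z}W'_{hG}$. Let $K$ be the $c$-skeleton of $BG=(P^\infty)^s$, and let $W_K$ and $W'_K$ be the parts of the orbit spectra lying over $K$. Since $W'$ is $(-z-c)$-connective, our lift comes from some $\zeta\in H_{-z}W'_K$. Since $H_*W_K\to H_*W_{hG}$ is injective, $\zeta$ maps to the image of $\beta$ in $H_{-z}W_K$.

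We claim that the map $H\wedge W'\to H\wedge W$ is isomorphic over $K$ to a constant family. Granting this, projection to the fiber turns $\zeta$ into a class in $H_{-z}W'$ which maps to $\beta$. This class is carried by a finite spectrum with cells in dimensions from $-z-c$ to $-z$. That spectrum maps to the $(-z)$-skeleton of $W$, which is $\Sigma^kP_{-kN}^{-kN+2^e-1}$, and (\ref{lower}) follows.

To prove the claim, let $A=\tau_{\ge0}F(P^n;0)$ and $\cM=\tau_{\ge0}F(P^n;s-L)$. Then $\cM$ is a family over $BG$ of free $A$-modules of rank 1. The map $W'\to W$ is obtained from the constant family
$$\tau_{\ge-g}\Sigma^sF(P^n;-sN)\to\Sigma^sF(P^n;-sN)$$
by tensoring over $A$ with $\cM^{\ot N}$. So it suffices to trivialize $H\wedge\cM^{\ot N}$ over $K$, as a module over $E=H\wedge A$.

Let $\ell:BG\to\Sigma\,gl_1E$ classify $H\wedge\cM$. Since $G$ has exponent 2, the map $2\ell$ lifts to $\Sigma\tau_{\ge1}gl_1E$. For $j\ge1$, the spectra $\tau_{[j,2j-1]}gl_1E$ and $\tau_{[j,2j-1]}E$ are equivalent (\cite[\S5]{MS}), and the latter is an $H$-module. Therefore twice any map to $\Sigma\tau_{\ge j}gl_1E$ lifts to $\Sigma\tau_{\ge2j}gl_1E$. By induction, $2^e\ell$ lifts to $\Sigma\tau_{\ge2^{e-1}}gl_1E$. Hence $N\ell$ is null on the $2^{e-1}$-skeleton of $BG$, which contains $K$.
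\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Here $N=2^e$ and $\zcl_k(P^n)=sn$. We show, for any $e\ge2$ and $k\ge e+2$, that
\begin{equation}\label{key}a^{-N}|P^n\text{ has weight }\le w(k,n).\end{equation}
Proposition \ref{wt} and (\ref{lower}) then give $g=sn+w(k,n)$. The theorem follows from Lemma \ref{cover} and Proposition \ref{wprop}(a), which says when $w(k,n)=0$.

If $Z$ is a finite spectrum with trivial action, then $T(\bS\wedge Z)=R\wedge Z$. So Lemma \ref{char} gives a map $H_*Z\to T_*(\bS\wedge Z)$, which is natural and multiplicative. Let $U\in T_1\bF(P^n;1)$ be the image of the Thom class in $H_1F(P^n;1)$. It is invertible, and $U^{-sN}$ is the image of the generator of the top homology group of
$$F(P^n;-sN)=\Sigma P_{-kN}^{-kN+n}.$$
By the definition of $w(k,n)$, this generator comes from a finite spectrum which is $(-sN-w(k,n))$-connective. Hence $U^{-sN}$ has weight $\le w(k,n)$.

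Let $v=a^{-1}U^s\in T_s\bF(P^n;s-L)$. Since $a^{-N}=v^NU^{-sN}$, it remains to show that $v^N$ has weight $\le0$. We regard $2(s-L)$ as the complex virtual representation $\C\ot(s-L)$. Over $P^1$, the complex line bundle $\lambda\ot\C$ is trivial. A trivialization gives multiplicative $G$-maps
$$\bS\wedge S^V\to\bF(P^1;V),$$
the inclusions of constant sections, for all complex virtual representations $V$. The class $a_i^2|P^1$ is the image of the Euler class of $\C\ot L_i$, which is invertible under $T$. The class $U^2|P^1$ is the image of the generator, by uniqueness of the mod-2 Thom class. Thus $v^2|P^1$ comes from $T_*(\bS\wedge S^V)$ with $V=2(s-L)$. For this $V$, the inclusion of constant sections has connective source and sends the generator of $\pi_0$ to $1$, so it factors through $\bF^\sharp(P^1;V)$. Hence $v^2|P^1$ is flat. By Lemma \ref{double}(b) and induction, $v^{2^i}|P^{2^i-1}$ is flat for $1\le i\le e$. This proves (\ref{key}).
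\end{proof}

\begin{proof}[Proof of Theorem \ref{kerv}]
Since $k\ge p_e\ge e+2$ and $k\not\equiv1\ (p_e)$, this follows from Theorem \ref{exact} and parts (b) and (c) of Proposition \ref{wprop}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{double}]
We work with $\bS$-modules with $G$-action, writing $\ot$ for the smash product over $\bS$ and $\sigma$ for the interchange of two factors. Regard $P=P^{2m+1}$ as the space of real lines in $\C^{m+1}$, and let
$$A=\{[x+iy]:x,y\in\R^{m+1},\ |y|\le|x|\}.$$
Then $A$ deformation retracts to $P^m$, and $A\cup iA=P$. Put $E=\bF(P;V)$, $B=\bF(A;V)$, and $E_2=\bF(P;2V)$, and let $I$ be the fiber of the restriction $E\to B$.

The cofiber $Q$ of $I\ot I\to E\ot E$ is the spectrum of sections of $\bS\wedge S^{(\lambda_1\oplus\lambda_2)\ot V}$ over the subspace $J=A\times P\cup P\times A$ of $P\times P$. Here $\lambda_1$ and $\lambda_2$ are the Hopf bundles of the two factors. The map $p\mapsto(p,ip)$ sends $P$ into $J$, and is covered by the bundle map
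$$\kappa:\lambda\oplus\lambda\to\lambda_1\oplus\lambda_2,\qquad\kappa(\alpha,\beta)=(\alpha,i\beta).$$
It therefore induces $\mu:Q\to E_2$. The homotopy $(\alpha,e^{it}\beta)$, $0\le t\le\pi/2$, shows that $E\ot E\to Q\to E_2$ is the cup product.

Next we check that $\mu\sigma\simeq\mu$. The bundle maps $\kappa(e^{it}\alpha,e^{it}\beta)$ all cover maps into $J$, and they deform $\kappa$ to $(\alpha,\beta)\mapsto(i\alpha,-\beta)$. Precomposing with a rotation of $\lambda\oplus\lambda$ through a right angle deforms this further to $(\alpha,\beta)\mapsto(i\beta,\alpha)$, which is $\sigma\kappa$. These homotopies do not involve $V$, so they induce $G$-homotopies.

Suppose that $B'\to B$ is a map and that $v|A$ lifts to $T_*B'$. Let $E'=E\times_BB'$. Then $v$ lifts to some $v'\in T_*E'$, and there is a cofiber sequence $\Sigma^{-1}B'\xrightarrow{\delta}I\to E'\to B'$. The cofiber $Q'$ of $I\ot I\to E'\ot E'$ maps to $Q$, compatibly with $\sigma$. It lies in a cofiber sequence
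\begin{equation}\label{Q}\Sigma^{-1}B'\ot B'\to(I\ot B')\vee(B'\ot I)\to Q'\to B'\ot B',\end{equation}
in which the first map has components $\delta\ot1$ and $\pm1\ot\delta$, and $\sigma$ exchanges the two summands. Given a map $E_2\to Y$, write $\mu$ also for the composite $Q'\to Y$. If
\begin{equation}\label{sym}\mu\simeq f+f\sigma\quad\text{for some }f:Q'\to Y,\end{equation}
then $v^2$ maps to 0 in $T_*Y$. Indeed, $\sigma$ fixes $v'\ot v'$ up to sign, and $T_*Y$ is annihilated by 2.

(a) Let $d=\dim V$, $B'=\tau_{\ge d-c}B$, and $Y=\tau_{<2d-2c-1}E_2$. All maps from $B'\ot B'$ or $\Sigma^{-1}B'\ot B'$ to $Y$ are null, by connectivity. So by (\ref{Q}), a map $Q'\to Y$ is determined by its restrictions to the two summands, and these may be prescribed freely. Let $f$ agree with $\mu$ on $I\ot B'$ and vanish on $B'\ot I$. Since $\mu\sigma\simeq\mu$, we obtain (\ref{sym}). Hence $v^2$ has weight $\le2c+1$.

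(b) Let $B'=\bF^\sharp(A;V)$, and let $Y$ be the cofiber of $\bF^\sharp(P;2V)\to E_2$. Then $\pi_jY=0$ for $j>0$. Over the 1-skeleton of $BG$, the complex bundles $V^+$ and $V^-$ are isomorphic. There our whole diagram is therefore constant, and equal to the diagram for $V=0$. In particular, $G$ acts trivially on all of its homotopy groups.

The obstruction to defining $f$ as in (a) is the composite
$$\Sigma^{-1}B'\ot B'\xrightarrow{\delta\ot1}I\ot B'\xrightarrow{\mu}Y.$$
The space of maps between the underlying modules has no homotopy above degree 1. So the obstruction vanishes if it does so over the 1-skeleton of $BG$, and hence if it vanishes nonequivariantly. Nonequivariantly, $B'=\bS\vee B''$, where $B''$ is 1-connective and $\bS$ is generated by $1$. This class lifts to $1\in\pi_0E'$, so $\delta$ vanishes on $\Sigma^{-1}\bS$. On $I\ot\bS$, the map $\mu$ is the cup product with $1$. It thus factors through $I\to E$, whose composite with $\delta$ is null. The remaining summand $\Sigma^{-1}B''\ot B''$ is 1-connective, so it maps trivially to $Y$. Therefore $f$ exists.

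Now $\mu-f-f\sigma$ factors through $B'\ot B'$. Maps $B'\ot B'\to Y$ correspond bijectively to elements of $\pi_0Y$, by evaluation on $1\ot1$. Let $\epsilon\in\pi_0Q'$ be the image of $1\ot1\in\pi_0(E'\ot E')$. It is fixed by $\sigma$. Changing $f$ by a map which factors through $B'\ot B'$, we may assume that $f(\epsilon)=0$. Also $\mu(\epsilon)=0$, since $1\in\pi_0E_2$ maps to 0 in $\pi_0Y$. Hence (\ref{sym}) holds, and $v^2$ is flat.
\end{proof}

\section{Numerical results}\label{numsec}

We first bound the excess in Theorem \ref{exact}.

\begin{prop}\label{rec} If $n=2^e-1$ with $e\ge3$, then $w(k,2n+1)\le2w(k,n)+1$. Consequently $w(k,n)\le2^{e-3}-1$, and $h(e+1)\le2h(e)+1$ for $e\ge4$.\end{prop}

\begin{proof}
By periodicity, we may assume that $k\ge e+3$. By (\ref{key}), Lemma \ref{double}(a), and Proposition \ref{wt}, we have $g(k,2n+1)\le s(2n+1)+2w(k,n)+1$. Now apply (\ref{lower}) to $P^{2n+1}$. Since $P^7$ is parallelizable, $w(k,7)=0$, which gives the second statement. For the third, take $k=p_{e+1}$ and use Proposition \ref{wprop}(b).
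\end{proof}

In particular, $w(k,15)\le1$. With Theorem \ref{exact} and Proposition \ref{wprop}(a), this gives
$$\TC_k(P^{15})=15k-14\quad\text{if }k\ge6\text{ and }k\not\equiv1\ (8).$$
Table \ref{T1} compares the first values with the earlier bounds.

\begin{table}[h]
\caption{$\TC_k(P^{15})$ and the earlier bounds}\label{T1}
\begin{tabular}{c|ccc}
$k$&$\zcl_k$&$\TC_k$&$15k-3$\\
\hline
$6$&$75$&$76$&$87$\\
$7$&$90$&$91$&$102$\\
$8$&$105$&$106$&$117$\\
$9$&$120$&$120$ or $121$&$132$\\
$10$&$135$&$136$&$147$
\end{tabular}
\end{table}

There are elements of order 2 and Kervaire invariant one in dimensions 14, 30, and 62 (\cite{MT,Xu}). In dimension 126, an element of Kervaire invariant one was found in \cite{LWX}, where it is asked whether one can have order 2. In higher dimensions there are none (\cite{HHR}). Theorem \ref{kerv} and Proposition \ref{rec} therefore give Table \ref{T2}.

\begin{table}[h]
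\caption{$\TC_k(P^n)-(k-1)n$ for $n=2^e-1$ and $k\equiv0\ (p_e)$}\label{T2}
\begin{tabular}{c|cl}
$e$&$p_e$&$\TC_k(P^n)-(k-1)n$\\
\hline
$4$&$8$&$1$\\
$5$&$2^{10}$&$1$\\
$6$&$2^{25}$&$1$\\
$7$&$2^{56}$&$1$ if some $\theta_6$ has order 2, and otherwise $2$ or $3$\\
$\ge8$&&between $2$ and $2^{e-5}-1$
\end{tabular}
\end{table}

For any $n$ with $e=\nu(n+1)\ge4$, Theorem \ref{genres} and Proposition \ref{wprop} show that $\TC_k(P^n)>\zcl_k(P^n)$ for all large $k$ outside one residue class mod $p_e$. If $e\ge8$, the difference is at least 2 for all large even $k$.

We turn to the bounds of \cite{DBP}. There Davis shows that $\zcl_k(P^n)$ has the constant value $(k-1)(2^e-1)$ for $[\frac{k-1}k2^e]\le n\le2^e-1$. He also shows that, for fixed $k$ and large $e$, $BP$ improves on this near the end of the interval by a factor approaching $1+\frac1{k-1}$. No such improvement is possible once $k\ge e+2\ge6$. By Lemma \ref{cover}, Proposition \ref{rec}, and the monotonicity of $g$, we then have
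$$\TC_k(P^n)\le(k-1)(2^e-1)+2^{e-3}-1$$
throughout the interval, so the factor is less than $1+\frac1{8(k-1)}$.

Finally, the $BP$-bounds fall short of $kn$ by an amount exponential in $k$, and our results show that exponential growth really occurs. Let $k\ge4$, $r\ge k-3$, $e=2^r+r+4$, and $n=2^e-1$. The case $d=0$ of \cite[Prop 3.1]{DBP}, whose proof bounds $g$, gives
$$g(k,2^e-2^{r+2})\ge k(2^e-2^{r+2})-(2^k-1)2^{r+1}.$$
Combining this with Theorem \ref{genres}(a), applied with exponent $k-2$, we obtain
$$3\cdot2^{k-4}\le kn-\TC_k(P^n)<2^{k+2}e.$$

\section{Vector fields and the Kervaire invariant}\label{sec4}

In this section, we prove the facts about $w(k,n)$ and $h(e)$ which were quoted above. The arguments are classical. In particular, (c) is a known form of the strong Kervaire invariant problem (compare \cite{BJM2}).

\begin{prop}\label{wprop} Let $n+1=2^eu$ with $u$ odd and $e\ge4$.
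\begin{itemize}
\item[a.] $w(k,n)=0$ if and only if $ku\equiv1\ (p_e)$.
\item[b.] If $k$ is even, then $w(k,n)\ge h(e)$. Equality holds if $k\equiv0\ (p_e)$.
\item[c.] $h(e)\ge1$, with equality if and only if the stable $(2^e-2)$-stem contains an element of order $2$ and Kervaire invariant one.
\end{itemize}
\end{prop}

\begin{proof}
Put $q=2^e$, $m=-kqu$, and $b=m+q-1$.

(a) The condition $w(k,n)=0$ says that the top cell of $P_m^b$ splits off at the prime 2. By duality and Adams's solution of the vector field problem \cite{A2}, this happens exactly when $qp_e$ divides $b+1=q(1-ku)$.

(b) If $k$ is even, then $m-1\equiv-1\ (2q)$, so $\sq^q$ takes the bottom class of $P_{m-1}^b$ to the top class. The cofiber of the boundary map $P_m^b\to S^m$ is $\Sigma P_{m-1}^b$. Therefore, if $Z\to P_m^b$ is nonzero on $H_b$, then $\sq^q$ is nonzero on the bottom class of the cofiber of $Z\to S^m$. This proves that $h(e)\le w(k,n)$. Taking $u=1$ and $k$ large in Theorem \ref{genres}(b), we deduce that $h(e)<q/4$.

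Now let $k\equiv0\ (p_e)$, so that $P_m^b\simeq\Sigma^mP_0^{q-1}$. Choose a finite spectrum $Z$, with cells in dimensions from $q-1-h(e)$ to $q-1$, and a map $Z\to S$ whose cofiber has $\sq^q\ne0$ on $H^0$. Since $h(e)<q/4$, $Z$ is the suspension spectrum of a connected complex. By the Kahn--Priddy theorem \cite{KP}, an odd multiple of our map factors as $Z\to P^\infty\to S$. Naturality of $\sq^q$ on the cofibers shows that $Z\to P^\infty$ is nonzero on $H^{q-1}$. This map compresses into $P^{q-1}$, which is a summand of $P_0^{q-1}$. Hence $w(k,n)\le h(e)$.

(c) Let $C$ be the cofiber of a map $Z\to S$, where $Z$ has cells only in dimensions $q-2$ and $q-1$, and let $\iota$ generate $H^0C$. Adams \cite{A1} decomposes $\sq^q\iota$ in terms of secondary operations $\Phi_{i,j}$, of degree $2^i+2^j-1$, with $i\le j<e$. For dimensional reasons, the decomposition reduces to
$$\sq^q\iota=\sq^1\Phi_{e-1,e-1}\iota.$$
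The coefficient $\sq^1$ here expresses the differential $d_2h_e=h_0h_{e-1}^2$ in the Adams spectral sequence. In particular, $h(e)\ne0$.

The spectrum $Z$ is a wedge of spheres and Moore spectra of prime-power order. If $\sq^q\iota\ne0$, then the same is true after restricting to one summand. That summand must be $S^{q-2}\cup_2e^{q-1}$, and the map on its bottom cell must be detected by $\Phi_{e-1,e-1}$. This element has order 2, and it has Kervaire invariant one by Browder's theorem \cite{Br}. Conversely, any such element extends over $S^{q-2}\cup_2e^{q-1}$, and the displayed formula gives $\sq^q\iota\ne0$.
\end{proof}

\end{document}
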